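\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Free boundary splitting by first eigenvalues]{Splitting along free
boundary hypersurfaces with nonpositive Yamabe invariant: a proof by first
eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local splitting theorem of Barros and Cruz for
volume-minimizing free boundary hypersurfaces with nonpositive Yamabe invariant
in mean convex manifolds. The Yamabe problem is never solved. A single
comparison between the first eigenvalues of the Jacobi operator and of the
conformal Laplacian gives the volume bound, the infinitesimal rigidity and the
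splitting, for negative and zero scalar curvature bounds at once. It also gives
the warped product version of the theorem.
\end{abstract}

\maketitle

\section{Introduction and main results}

Since the work of Schoen and Yau \cite{SY} it has been known that a lower bound
for the scalar curvature restricts the hypersurfaces that can minimize volume.
In borderline cases it even determines the metric around them. In dimension
three, local splitting theorems were found by Cai and Galloway \cite{CG} for
tori, by Bray, Brendle and Neves \cite{BBN} for spheres, and by Nunes \cite{N}
for higher genus. Micallef and Moraru \cite{MM} treated the three cases
together, and Ambrozio \cite{A} dealt with free boundary surfaces.

In higher dimensions the Yamabe invariant takes the place of the Euler
characteristic. For closed hypersurfaces the splitting is due to Cai \cite{C}
when the curvature bound is zero, and to Moraru \cite{M} when it is negative.
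Barros and Cruz \cite{BC} proved the free boundary theorem, which has since been
extended to capillary hypersurfaces \cite{PVV} and to initial data sets
\cite{AM}. The purpose of this note is to simplify its proof.

We first fix the notation. Let $n\geq4$ and put
\[
m=n-1,\qquad a=\frac{4(m-1)}{m-2}>2,\qquad p=\frac{2m}{m-2}.
\]
Let $\Sigma^m$ be a compact manifold with boundary. For a metric $g$ on $\Sigma$
with scalar curvature $R_g$ and boundary mean curvature $\kappa_g$, set
\[
E_g(\varphi)=\int_\Sigma\big(a|\nabla\varphi|^2+R_g\varphi^2\big)
+2\int_{\partial\Sigma}\kappa_g\varphi^2 .
\]
The \emph{Yamabe invariant} of $\Sigma$ is
\[
\sigma=\sigma^{1,0}(\Sigma,\partial\Sigma)=\sup_g\ \inf_{\varphi>0}\
\frac{E_g(\varphi)}{\|\varphi\|^2_{L^p(g)}} .
\]

All hypersurfaces below are smooth, compact, two-sided and properly embedded.
They are also connected, as is tacit in \cite{BC}. We call $\Sigma$
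\emph{locally volume-minimizing} if $\vol(\Sigma_t)\geq\vol(\Sigma)$ for small
$|t|$ along every smooth family of hypersurfaces with $\Sigma_0=\Sigma$. This
follows from any of the usual definitions. We write $R^M$ for the scalar
curvature of $M$ and $g$ for the metric induced on $\Sigma$. The main result is
Theorem 2 of \cite{BC}.

\begin{theorem}[Barros--Cruz]\label{main}
Let $M^n$, $n\geq4$, have mean convex boundary and $\inf R^M>-\infty$. Let
$\Sigma\subset M$ be a locally volume-minimizing free boundary hypersurface.
\begin{itemize}
\item[I)] If $\inf R^M<0$ and $\sigma<0$, then
\begin{equation}\label{bound}
\vol(\Sigma)\geq\Big(\frac{\sigma}{\inf R^M}\Big)^{\frac{n-1}{2}}.
\end{equation}
If equality holds, a neighborhood of $\Sigma$ is isometric to
$((-\varepsilon,\varepsilon)\times\Sigma,\,dt^2+g)$, and $g$ is Einstein with
$R_g=\inf R^M$.
\item[II)] If $R^M\geq0$ and $\sigma\leq0$, a neighborhood of $\Sigma$ is
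isometric to $((-\varepsilon,\varepsilon)\times\Sigma,\,dt^2+g)$, and $g$ is
Ricci flat.
\end{itemize}
In both splitting statements $\partial\Sigma$ is totally geodesic, and in
particular minimal, in $(\Sigma,g)$.
\end{theorem}

The proofs in \cite{M,BC,PVV} foliate a neighborhood of $\Sigma$ by
hypersurfaces $\Sigma_t$ of constant mean curvature $H(t)$, and then solve the
Yamabe problem on every leaf. In \cite{BC} this calls for Escobar's existence
theorem \cite{E}, uniqueness of the solutions, their continuity in $t$, and, for
the Einstein condition, the derivative of the Yamabe constant along a path of
metrics. The volume comparison then comes from an integro-differential
inequality for $H$.

We keep the foliation and dispense with the rest. Let $\mu$ be the first
eigenvalue of the Jacobi operator. Testing it with a first eigenfunction of the
conformal Laplacian gives
\[
2\mu(\Sigma_t)\leq\sigma\vol(\Sigma_t)^{-2/m}-\inf R^M,
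\]
together with the case of equality. On the other hand, $H'(t)$ is
$\mu(\Sigma_t)$ times a weighted average of the lapse function. That average is
close to $1$ whatever the weight is, so we never need to know how an
eigenfunction depends on $t$. These two facts force the volume of the leaves to
be constant. Apart from the inverse function theorem, all the analysis is
linear.

The same argument proves Theorem 3 of \cite{BC}. Here $\mathcal V(t)$ is the
signed volume between $\Sigma$ and $\Sigma_t$, and local minimality is understood
as above.

\begin{theorem}[Barros--Cruz]\label{warped}
Let $M^n$, $n\geq4$, have mean convex boundary and $R^M\geq-n(n-1)$. Let
$\Sigma$ be a free boundary hypersurface with $\sigma\leq0$ that locally
minimizes $\vol-(n-1)\mathcal V$. Then $g$ is Ricci flat with totally geodesic
boundary, and a neighborhood of $\Sigma$ is isometric to
$((-\varepsilon,\varepsilon)\times\Sigma,\,dt^2+e^{2t}g)$.
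\end{theorem}

The ingredients have the following sources. Identity \eqref{identity} is the
rearrangement of Schoen and Yau, which Cai and Galloway \cite{CG2} combined with
H\"older's inequality to bound the volume. Lemma \ref{holder} is a boundary
version of an observation of Akutagawa, Ishida and LeBrun \cite{AIL} on
Perelman's invariant. Lemma \ref{einstein} adapts Bourguignon's perturbation
argument (see \cite{KW}). Estimates of $\mu$ by the Yamabe invariant, with a
discussion of equality, also appear in Batista, Cavalcante and Melo \cite{BCM}.
The foliation is built as in \cite{BBN,N,A}, and the idea of closing the argument
with a Gronwall-type inequality is from \cite{MM}. When the curvature bound is
zero, eigenvalue arguments were already used by Galloway \cite{G} and Mendes
\cite{Me}. Our contribution is to arrange these ideas so that the negative case
also needs no Yamabe metric and no separate treatment.

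Section \ref{prelim} collects the variation formulas and proves two lemmas on
the Yamabe invariant. Section \ref{estimate} contains the eigenvalue comparison.
Theorems \ref{main} and \ref{warped} are proved in Sections \ref{four} and
\ref{five}.

\section{Preliminaries}\label{prelim}

We use the following standard facts about a quadratic form
$\int_\Sigma(b|\nabla\varphi|^2+V\varphi^2)+\int_{\partial\Sigma}W\varphi^2$
with $b>0$ constant and $V,W$ smooth. By the trace inequality
\[
\int_{\partial\Sigma}\varphi^2\leq\delta\int_\Sigma|\nabla\varphi|^2
+C_\delta\int_\Sigma\varphi^2\qquad(\delta>0)
\]
and Rellich's theorem, the form has a minimum on
$\{\varphi\in H^1:\int_\Sigma\varphi^2=1\}$, its \emph{first eigenvalue}. Taking
absolute values, we may choose a nonnegative minimizer. If a constant is a
minimizer, the Euler--Lagrange equation says that $V$ is identically equal to the
first eigenvalue and that $W=0$.

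\subsection{Free boundary hypersurfaces and their variations}

Let $Z$ be the outward unit normal of $\partial M$ and
$\Pi(X,Y)=\langle\nabla_XZ,Y\rangle$. Mean convexity means that
$H^{\partial M}=\tr\Pi\geq0$. For a hypersurface $S$ with unit normal $N$ and
outward conormal $\nu$, let $A(X,Y)=\langle\nabla_XN,Y\rangle$ and $H=\tr A$, let
$\mathring A$ be the trace-free part of $A$, and put $q=\Ric^M(N,N)+|A|^2$. A
subscript $S$ refers to the induced metric.

The free boundary condition is $\langle N,Z\rangle=0$ on $\partial S$. Under it,
the Gauss equation and the decomposition
$T\partial M=T\partial S\oplus\mathbb RN$ give
\begin{equation}\label{gauss}
2q=R^M-R_S+\frac nmH^2+|\mathring A|^2,\qquad
\Pi(N,N)=H^{\partial M}-\kappa_S .
\end{equation}

Suppose that $S$ is free boundary with $H$ constant. Along a variation of $S$
with normal speed $w$ and with boundary moving in $\partial M$, one has (see the
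appendix of \cite{A})
\begin{equation}\label{var}
\frac{d}{dt}\vol=H\int_Sw,\qquad
\partial_tH=-\Delta w-qw,\qquad
\partial_t\langle N,Z\rangle=-\partial_\nu w+\Pi(N,N)w .
\end{equation}
The index form of $S$ is
\[
I_S(\varphi,\psi)=\int_S\big(\langle\nabla\varphi,\nabla\psi\rangle
-q\varphi\psi\big)-\int_{\partial S}\Pi(N,N)\varphi\psi ,
\]
and $\mu(S)$ denotes its first eigenvalue. For a constant $c$, a critical point
of $\vol-c\mathcal V$ has $H=c$, and its second variation is $I_S(w,w)$
\cite{RV}. Thus a local minimizer has $\mu(S)\geq0$.

\subsection{The Yamabe invariant and the conformal Laplacian}

Let $\lambda(g)$ be the first eigenvalue of $E_g$.

\begin{lemma}\label{holder}
If $\sigma\leq0$, then $\lambda(g)\leq\sigma\vol(g)^{-2/m}$ for every metric $g$
on $\Sigma$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(g)$. The trace inequality gives
$\|\varphi\|_{H^1}^2\leq E_g(\varphi)+C\|\varphi\|_{L^2}^2$. If $\lambda>0$, the
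right side is at most $(1+C/\lambda)E_g(\varphi)$, and the Sobolev embedding
$H^1\subset L^p$ gives $\sigma>0$. So $\lambda\leq0$, and H\"older's inequality
yields
\[
E_g(\varphi)\geq\lambda\|\varphi\|_{L^2}^2
\geq\lambda\vol(g)^{2/m}\|\varphi\|_{L^p}^2 .
\]
Hence $\sigma\geq\lambda\vol(g)^{2/m}$.
\end{proof}

\begin{lemma}\label{einstein}
Suppose that $\sigma\leq0$, $R_g\equiv\sigma\vol(g)^{-2/m}$ and
$\kappa_g\equiv0$. Then $g$ is Einstein and $\partial\Sigma$ is totally geodesic.
\end{lemma}

\begin{proof}
Let $h$ be a trace-free symmetric $2$-tensor, and let
$g_s=g(e^{sh}\cdot,\cdot)$ for $s>0$. These metrics have the volume element of
$g$, so $\lambda(g_s)\leq R_g$ by Lemma \ref{holder}. For a normalized minimizer
$\varphi_s\geq0$ of $E_{g_s}$ this reads
\begin{equation}\label{pert}
a\int_\Sigma|\nabla\varphi_s|^2+\int_\Sigma(R_{g_s}-R_g)\varphi_s^2
+2\int_{\partial\Sigma}\kappa_{g_s}\varphi_s^2\leq0,
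\end{equation}
with norms and measures taken in $g_s$. Both $R_{g_s}-R_g$ and $\kappa_{g_s}$ are
uniformly $O(s)$, so the trace inequality gives
$\int_\Sigma|\nabla\varphi_s|^2=O(s)$. By Poincar\'e's inequality $\varphi_s$
tends to the constant $\vol(g)^{-1/2}$ in $H^1(\Sigma)$, and hence also in
$L^2(\partial\Sigma)$.

Now drop the first term of \eqref{pert}, divide by $s$ and let $s\to0$. With a
dot for the derivative at $s=0$, and $B$ for the second fundamental form of
$\partial\Sigma$, we get
\[
0\geq\int_\Sigma\dot R+2\int_{\partial\Sigma}\dot\kappa
=-\int_\Sigma\langle\Ric_g,h\rangle-\int_{\partial\Sigma}\langle B,h\rangle .
\]
The equality follows by integrating the standard formulas (cf.\ \cite{Ar}), which
for trace-free $h$ are
\[
\dot R=\dv\dv h-\langle\Ric_g,h\rangle,\qquad
2\dot\kappa=-(\dv h)(\nu)-\dv_{\partial\Sigma}\big(h(\nu,\cdot)^\top\big)
-\langle B,h\rangle .
\]
Taking $h=-\eta\,(\Ric_g-\frac{R_g}{m}g)$, with $\eta\geq0$ any smooth function
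supported in the interior, shows that $g$ is Einstein. The integral over $\Sigma$
then vanishes for every trace-free $h$. Since $\tr B=0$, we may take for $h$ a
trace-free extension of $-B$, and this gives $B=0$.
\end{proof}

\section{An upper bound for the first Jacobi eigenvalue}\label{estimate}

From now on $\partial M$ is mean convex, $\rho$ is a constant with
$R^M\geq\rho$, and $\sigma=\sigma^{1,0}(\Sigma,\partial\Sigma)\leq0$.

\begin{proposition}\label{key}
Let $S\subset M$ be a free boundary hypersurface diffeomorphic to $\Sigma$, with
constant mean curvature $H$. Then
\begin{equation}\label{keyineq}
2\mu(S)\leq\sigma\vol(S)^{-2/m}-\rho-\frac nmH^2 .
\end{equation}
If equality holds, then
\[
\mathring A=0,\quad q=-\mu(S),\quad\Pi(N,N)=0,\quad
R_S=\sigma\vol(S)^{-2/m},\quad\kappa_S=0 .
\]
\end{proposition}

\begin{proof}
By \eqref{gauss}, every $\varphi\in H^1(S)$ satisfies
\begin{equation}\label{identity}
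\begin{split}
E_S(\varphi)={}&2I_S(\varphi,\varphi)+(a-2)\int_S|\nabla\varphi|^2\\
&+\int_S\Big(R^M+\frac nmH^2+|\mathring A|^2\Big)\varphi^2
+2\int_{\partial S}H^{\partial M}\varphi^2 .
\end{split}
\end{equation}
Let $\varphi$ be a normalized minimizer of $E_S$. The left side is at most
$\sigma\vol(S)^{-2/m}$ by Lemma \ref{holder}, and the right side is at least
$2\mu(S)+\rho+\frac nmH^2$. This proves \eqref{keyineq}.

If equality holds, then $\varphi$ is a nonzero constant because $a>2$. Moreover
$\mathring A=0$, $I_S(\varphi,\varphi)=\mu(S)$ and
$E_S(\varphi)=\sigma\vol(S)^{-2/m}$. So a constant minimizes both $I_S$ and
$E_S$, and the two Euler--Lagrange equations give the other four identities.
\end{proof}

We say that $S$ is \emph{infinitesimally rigid} if both sides of
\eqref{keyineq} vanish. This happens as soon as $\mu(S)\geq0$ and the right side
is nonpositive. Such an $S$ is umbilic and has $q=0$ and $\Pi(N,N)=0$. By Lemma
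\ref{einstein}, it is Einstein with totally geodesic boundary.

\section{Proof of Theorem \ref{main}}\label{four}

\subsection{The volume bound and infinitesimal rigidity}

Take $\rho=\inf R^M$ in case I and $\rho=0$ in case II, and put
$v_0=\vol(\Sigma)$. Since $H=0$ and $\mu(\Sigma)\geq0$, Proposition \ref{key}
gives $\rho v_0^{2/m}\leq\sigma$. In case I this is \eqref{bound}, and in case II
it forces $\sigma=0$. So in both cases what remains is the rigidity statement
under the assumption
\begin{equation}\label{equal}
\sigma=\rho\,v_0^{2/m},\qquad\rho\leq0 .
\end{equation}
Then $\Sigma$ is infinitesimally rigid. Hence $g$ is Einstein with $R_g=\rho$,
and $\partial\Sigma$ is totally geodesic. Only the splitting is left to prove.

\subsection{The constant mean curvature foliation}

\begin{proposition}\label{foliation}
Let $\Sigma$ be infinitesimally rigid. Then a neighborhood of $\Sigma=\Sigma_0$
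is foliated by a smooth family of free boundary hypersurfaces $\Sigma_t$,
$|t|<\varepsilon$, diffeomorphic to $\Sigma$, with constant mean curvature $H(t)$
and normal speed (lapse) $\frac12\leq\ell_t\leq2$. Moreover:
\begin{itemize}
\item[(a)] $H'(t)=\theta(t)\,\mu(\Sigma_t)$ for some $\theta(t)\in[\frac12,2]$.
\item[(b)] If, for $t$ near $0$, all leaves are infinitesimally rigid and have
the same mean curvature $c$, then the metric near $\Sigma$ is
$dr^2+e^{2cr/m}g$.
\end{itemize}
\end{proposition}

\begin{proof}
Extend $N$ to a vector field tangent to $\partial M$. Its flow identifies a
neighborhood of $\Sigma$ with $(-\delta,\delta)\times\Sigma$. For small
$u\in C^{2,\alpha}(\Sigma)$, let $H_u$ and $N_u$ be the mean curvature and unit
normal of the graph of $u$. Consider the smooth map
\[
\Phi(u,c)=\Big(H_u-c,\ \langle N_u,Z\rangle,\ \int_\Sigma u\Big)
\in C^{0,\alpha}(\Sigma)\times C^{1,\alpha}(\partial\Sigma)\times\mathbb R .
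\]
It vanishes at $(0,H_0)$. Since $q=0$ and $\Pi(N,N)=0$, its differential there
is, by \eqref{var},
\[
(w,k)\longmapsto\Big(-\Delta w-k,\ -\partial_\nu w,\ \int_\Sigma w\Big).
\]
Recall that the Neumann problem $\Delta w=f\in C^{0,\alpha}$,
$\partial_\nu w=b\in C^{1,\alpha}$ has a $C^{2,\alpha}$ solution exactly when
$\int_\Sigma f=\int_{\partial\Sigma}b$, and that the solution is unique up to a
constant. So the differential is an isomorphism: the compatibility condition
determines $k$, and the last component determines the constant.

By the inverse function theorem we can set
$(u_t,H(t))=\Phi^{-1}(0,0,t\vol(\Sigma))$ for small $|t|$. Elliptic regularity,
applied to $u_t$ and to its $t$-derivatives, shows that $u$ is smooth in
$(t,x)$. The differential sends $(1,0)$ to $(0,0,\vol(\Sigma))$, so
$\partial_tu=1$ at $t=0$. For small $\varepsilon$ the graphs $\Sigma_t$ of $u_t$
therefore foliate a neighborhood of $\Sigma$, with $\frac12\leq\ell_t\leq2$. By
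\eqref{var},
\begin{equation}\label{lapse}
-\Delta\ell_t-q\ell_t=H'(t)\ \text{ on }\Sigma_t,\qquad
\partial_\nu\ell_t=\Pi(N,N)\ell_t\ \text{ on }\partial\Sigma_t .
\end{equation}

(a) Let $\psi\geq0$ be a normalized minimizer of $I_{\Sigma_t}$. Integration by
parts in \eqref{lapse} and the Euler--Lagrange equation of $\psi$ give
\[
H'(t)\int_{\Sigma_t}\psi=I_{\Sigma_t}(\ell_t,\psi)
=\mu(\Sigma_t)\int_{\Sigma_t}\ell_t\psi .
\]
Take $\theta(t)=\int\ell_t\psi\big/\int\psi$.

(b) Now \eqref{lapse} says that $\Delta\ell_t=0$ and $\partial_\nu\ell_t=0$, so
$\ell_t$ is constant on each leaf. The function $r=\int_0^t\ell_s\,ds$ then has
gradient $N$, which is tangent to $\partial M$. The flow of $N$ carries $\Sigma$
onto the leaves and pulls the metric back to $dr^2+g_r$. As the leaves are
umbilic, $\partial_rg_r=2A=\frac{2c}{m}g_r$.
\end{proof}

\subsection{Volume comparison and splitting}

Let $v(t)=\vol(\Sigma_t)$. Since $\Sigma$ is locally volume-minimizing, we may
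assume that $v_0\leq v(t)\leq2v_0$. Using \eqref{keyineq}, \eqref{equal} and
$2/m\leq1$, we find
\[
2\mu(\Sigma_t)\leq|\rho|\Big(1-\Big(\frac{v_0}{v}\Big)^{2/m}\Big)
\leq|\rho|\Big(1-\frac{v_0}{v}\Big)\leq\frac{|\rho|}{v_0}(v-v_0).
\]
Proposition \ref{foliation}(a) and \eqref{var} now give
\[
H'\leq\frac{|\rho|}{v_0}(v-v_0),\qquad v'=H\int_{\Sigma_t}\ell_t,
\qquad\text{where}\quad 0<\int_{\Sigma_t}\ell_t\leq4v_0 .
\]
Choose $0<\delta<\varepsilon$ with $4|\rho|\delta^2<1$, and let
$K=\max_{|t|\leq\delta}(v(t)-v_0)$. Since $H(0)=0$, one integration gives
$v'\leq4|\rho|\delta K$ on $[0,\delta]$ and $v'\geq-4|\rho|\delta K$ on
$[-\delta,0]$. A second gives $K\leq4|\rho|\delta^2K$, so $K=0$.

Thus $v\equiv v_0$ on $[-\delta,\delta]$. It follows that $H\equiv0$, and then
that $\mu(\Sigma_t)\equiv0$ by (a). Both sides of \eqref{keyineq} vanish on each
of these leaves, so they are all infinitesimally rigid. Proposition
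\ref{foliation}(b) with $c=0$ gives the product metric. \qed

\section{Proof of Theorem \ref{warped}}\label{five}

Take $\rho=-nm$. The hypersurface $\Sigma$ has $H=m$ and $\mu(\Sigma)\geq0$, and
the right side of \eqref{keyineq} is $\sigma\vol(\Sigma)^{-2/m}\leq0$. Hence
$\sigma=0$ and $\Sigma$ is infinitesimally rigid. In particular $g$ is Ricci flat
with totally geodesic boundary.

Consider the foliation of Proposition \ref{foliation} and put $f(t)=H(t)-m$. By
\eqref{keyineq},
\[
2\mu(\Sigma_t)\leq\frac nm(m^2-H^2)\leq2n|f|,
\]
so $f'\leq2n|f|$ by (a). Thus $e^{-2nt}f$ is nonincreasing where $f>0$, and
$e^{2nt}f$ is nonincreasing where $f<0$. As $f(0)=0$, we get $f\leq0$ for
$t\geq0$ and $f\geq0$ for $t\leq0$.

The function $\vol(\Sigma_t)-m\mathcal V(t)$ has derivative
$f(t)\int_{\Sigma_t}\ell_t$, so it has a maximum at $t=0$. By hypothesis it also
has a local minimum there. Therefore $f\equiv0$ near $0$, and
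$\mu(\Sigma_t)\equiv0$ by (a). The nearby leaves are thus infinitesimally rigid,
and Proposition \ref{foliation}(b) with $c=m$ gives the metric $dr^2+e^{2r}g$.
\qed

\end{document}
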